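\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\law}{\stackrel{d}{=}}
\newcommand{\Prob}{\operatorname{Prob}}

\title[Jack tableaux and decimation of $\beta$-ensembles]
{Jack tableaux, tridiagonal models and decimation of $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $\beta>0$ the entries of a random rectangular Jack
tableau on a line of constant content are distributed as certain eigenvalues
of a Jacobi $\beta$-ensemble. This gives a random matrix model for the law of
each row of the Jack--Plancherel measure, and extends the decimation relations
of Dyson--Mehta and Forrester to all rational $\beta$.
\end{abstract}

\maketitle
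\tableofcontents

\section{Introduction}

In 1963 Mehta and Dyson \cite{MD} discovered that by erasing every second
eigenvalue of the circular orthogonal ensemble one obtains the circular
symplectic ensemble. Forrester and Rains \cite{FR} studied the same phenomenon
on the real line, and Forrester \cite{F1} found a {\it decimation relation} of
this kind between $\beta=2/r$ and $\beta=2r$ for every natural $r$. As far as we
know, no such relation has been published for other values of $\beta$.

The ensembles in question make sense for all $\beta=2\theta>0$. In particular,
the {\it Jacobi ensemble} $\mathrm J_N(\theta;a,b)$, $a,b>-1$, is the random
configuration $0<x_1<\dots<x_N<1$ with density proportional to
\begin{equation}\label{w}
w(x)=\prod_{r=1}^N x_r^{a}(1-x_r)^{b}\prod_{r<s}|x_r-x_s|^{2\theta}.
\end{equation}
It is the spectrum of a random tridiagonal matrix \cite{KN}, as are its Laguerre
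and Gaussian limits \cite{DE}. These models led to a description of the extreme
eigenvalues by random differential operators \cite{RR,RRV}.

There is a parallel discrete theory, going back to Kerov \cite{K}, in which the
eigenvalues are replaced by the rows of a random Young diagram and the weights
come from Jack polynomials. Its main example is the {\it Jack--Plancherel
measure}. For general $\theta$ a counterpart of the tridiagonal models has been
missing here, and the asymptotic results of \cite{BGG,GH,Xu} had to be obtained
by other means. Exact links with the continuous ensembles are known in special
cases. For $\theta=1$ we have the duality of Borodin and Olshanski \cite{BO2} and
Marchal's description of rectangular Young tableaux \cite{Mar}; see also
\cite{GR}. For the first row and any $\theta$ a link is provided by the Jack
series for the gap probability at the hard edge (see \cite[Ch.~13]{F2} and
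\cite{BF}).

Our aim is to find such a link for all rows and all $\theta$, and we will see that
it also solves the decimation problem. Define the {\it content} of the box in row
$i$ and column $j$ by
$$
c(i,j)=j-1-\theta(i-1).
$$
Let $R$ be the rectangle with $N$ rows and $M$ columns, and let $T:R\to(0,1)$ be
the {\it continuous Jack tableau} defined in section 2. For $\theta=1$ this is the
uniformly random filling of $R$, increasing along the rows and columns.

\begin{thm}\label{main}
Let $\theta>0$, let $(i_1,j_1),\dots,(i_n,j_n)$ be boxes of $R$ with the same
content $a$, and put $b=M-1-\theta(N-1)-a$. If $a,b>-1$, then
$$
\bigl(T(i_1,j_1),\dots,T(i_n,j_n)\bigr)\law(x_{i_1},\dots,x_{i_n}),
$$
where $x$ is the Jacobi ensemble $\mathrm J_N(\theta;a,b)$.
\end{thm}

For irrational $\theta$ all the contents are different, and the theorem describes
one entry at a time. For rational $\theta$ it is a statement about joint
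distributions. Transposition of the tableau replaces $\theta$ by $1/\theta$, and
this leads to our second result.

\begin{thm}\label{dec}
Let $p,q,n$ be natural numbers and $A,B>1/\min(p,q)$. If $x$ and $y$ are the
ensembles
$$
\mathrm J_{q(n+1)-1}\Bigl(\frac pq;\,pA-2,\,pB-2\Bigr),\qquad
\mathrm J_{p(n+1)-1}\Bigl(\frac qp;\,qA-2,\,qB-2\Bigr)
$$
respectively, then
$$
(x_q,x_{2q},\dots,x_{nq})\law(y_p,y_{2p},\dots,y_{np}).
$$
\end{thm}

The case $p=1$ is Forrester's relation \cite{F1}. For $p,q>1$ coprime both
ensembles have to be decimated: for example, every third eigenvalue at
$\beta=4/3$ is matched with every second eigenvalue at $\beta=3$.

The proof of Theorem \ref{main} rests on the fact that the Dunkl operators and the
coordinates can exchange their roles. The Dunkl operators then play the part of
the eigenvalues $x_r$. After a suitable twist their symmetric functions commute
with the projector on the diagrams containing a given box, just as functions of
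the eigenvalues commute with the indicator of the event $x_i<0$. The twist creates
negative powers of the variables, so we have to work with Laurent polynomials.

The paper is arranged in the following way. In section 2 we collect the facts about
Jack--Laurent polynomials and define the tableaux. Section 3 contains the
commutation property just mentioned. In section 4 we use it to show that the
tableau satisfies the loop equations of the Jacobi ensemble, and we describe all
solutions of these equations. Theorem \ref{main} is proved in section 5.

In section 6 we derive the tridiagonal model and treat the Jack--Plancherel
measure. Section 7 is devoted to Theorem \ref{dec} and its Laguerre, Gaussian and
Airy versions. Our model describes the law of each row, and the joint law of the
times at which boxes of equal content appear. It does not give the joint law of
different rows at one time; this and some other questions are discussed in the
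last section.

\section{Jack--Laurent polynomials and Jack tableaux}

Let $\mathcal P=\mathbb C[z_1^{\pm1},\dots,z_N^{\pm1}]$ and let
$\Lambda_N^{\pm}$ be its subalgebra of symmetric elements. The latter has a basis
of {\it Jack--Laurent polynomials} $P_\lambda$, labelled by the integer sequences
$\lambda_1\ge\dots\ge\lambda_N$. They are obtained from the monic Jack polynomials
with parameter $\alpha=1/\theta$ by multiplication by powers of $z_1\cdots z_N$.
We need the following properties, for which we refer to Sergeev and Veselov
\cite[Sections 3, 8]{SV}, where $k=-\theta$, and to Macdonald \cite[VI.10]{Ma}.

\smallskip
(a) $P_\lambda$ is homogeneous of degree $|\lambda|$ and is an eigenfunction of
$$
\mathcal L=\sum_r(z_r\partial_r)^2+\theta\sum_{r<s}\frac{z_r+z_s}{z_r-z_s}
(z_r\partial_r-z_s\partial_s)
$$
with eigenvalue $\sum_r\bigl(\lambda_r^2+\theta(N+1-2r)\lambda_r\bigr)$.

(b) Put $E=\sum z_r$ and $E^*=\sum z_r^{-1}$. There are Pieri formulas
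$$
EP_\lambda=\sum_r\psi^+_r(\lambda)P_{\lambda+\varepsilon_r},\qquad
E^*P_\lambda=\sum_r\psi^-_r(\lambda)P_{\lambda-\varepsilon_r}
$$
with positive coefficients, where $\varepsilon_r$ is the $r$-th unit vector and
only non-increasing sequences occur. For partitions the coefficients $\psi_r^+$
do not depend on $N$.

(c) The $P_\lambda$ are orthogonal on the torus $|z_r|=1$ with the weight
$\delta(z)=\prod_{r<s}|z_r-z_s|^{2\theta}$.
\smallskip

A standard tableau of a given shape is a way to build this shape box by box. Give
it the weight equal to the product of the corresponding coefficients $\psi^+$. The
{\it Jack tableau} is the standard tableau chosen with probability proportional to
this weight.

Macdonald's duality \cite[VI.10]{Ma} sends the Jack function of $\lambda$ with
parameter $\theta$ to a multiple of that of $\lambda'$ with parameter $1/\theta$,
and rescales the first power sum. So under transposition all the weights are
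multiplied by a factor depending only on the shape. Thus {\it the transpose of a
Jack tableau with parameter $\theta$ is a Jack tableau with parameter $1/\theta$}.

Now take the Jack tableau of shape $R=(M^N)$ and, independently, the order
statistics $U_1<\dots<U_{NM}$ of $NM$ independent uniform points in $(0,1)$.
Replacing each entry $k$ by $U_k$ we get the {\it continuous Jack tableau} $T$.

To write down its distribution, denote by $\ell(h)$ the coefficient of
$P_R=(z_1\cdots z_N)^M$ in $h\in\Lambda_N^\pm$. Introduce the projectors
$$
\Pi_{ij}P_\lambda=\begin{cases}P_\lambda,&\lambda_i\ge j,\\ 0,&\lambda_i<j,\end{cases}
\qquad \Pi^1_{ij}=\Pi_{ij},\quad \Pi^0_{ij}=1-\Pi_{ij}.
$$
Fix boxes $(i_k,j_k)\in R$, $k=1,\dots,n$, and $\epsilon\in\{0,1\}^n$. For $t$ in
the simplex $\Omega=\{0<t_1<\dots<t_n<1\}$ set
\begin{equation}\label{U}
\mathcal U=e^{(1-t_n)E}\,\Pi^{\epsilon_n}_{i_nj_n}\,e^{(t_n-t_{n-1})E}\cdots
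e^{(t_2-t_1)E}\,\Pi^{\epsilon_1}_{i_1j_1}\,e^{t_1E}.
\end{equation}
Here and below the operators act on formal sums of homogeneous elements with
degrees bounded from below.

Let $\mathbf p^\epsilon(t)$ be the probability that $T(i_k,j_k)\le t_k$ holds
exactly for those $k$ for which $\epsilon_k=1$. The numbers of points $U_m$ in the
intervals between the $t_k$ have the multinomial distribution, so by (b)
\begin{equation}\label{prob}
\mathbf p^\epsilon(t)=\ell(\mathcal U\,1)/\ell(e^E).
\end{equation}

\section{Dunkl operators and projectors}

Let $\sigma_{rs}$ denote the transpositions. The Dunkl operators
$$
\nabla_r=\partial_r+\theta\sum_{s\ne r}\frac{1}{z_r-z_s}(1-\sigma_{rs})
$$
act on $\mathcal P$ and commute with each other \cite{D}. For a real $y$ put
$$
X_r=\frac y{z_r}-\nabla_r .
$$
For integer $y$ these operators are conjugate to $-\nabla_r$ by
$(z_1\cdots z_N)^y$. Since their commutators are polynomial in $y$, they commute
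for all $y$. They are permuted by the symmetric group and satisfy
$$
[z_r,X_r]=1+\theta\sum_{s\ne r}\sigma_{rs},\qquad
[z_r,X_s]=-\theta\sigma_{rs}\quad(s\ne r).
$$
These are the usual relations between $\nabla_r$ and $z_s$, with $z_r$ in the role
of the Dunkl operator. This exchange is the well-known Fourier automorphism of the
rational Cherednik algebra \cite{EG}. By induction on the degree we get, for any
polynomial $g(x_1,\dots,x_N)$,
\begin{equation}\label{leib}
[z_r,g(X)]=\frac{\partial g}{\partial x_r}(X)+\theta\sum_{s\ne r}
\Bigl(\frac{g-\sigma_{rs}g}{x_r-x_s}\Bigr)(X)\,\sigma_{rs}.
\end{equation}

For a polynomial $v$ in one variable define
$$
V(v)=\sum_r z_r\,v(X_r),\qquad V_k=V(x^k),\qquad S_k=\sum_rX_r^k .
$$
These operators preserve $\Lambda_N^\pm$, and $V(1)=E$. Since $[E,X_r]=1$, we have
\begin{equation}\label{shift}
e^{tE}X_r=(X_r+t)e^{tE},\qquad e^{tE}V(v)=V\bigl(v(\,\cdot+t)\bigr)e^{tE}.
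\end{equation}

The next statement is the key to the whole paper.

\begin{proposition}\label{comm}
Let $y=j+\theta(N-i)$. Then on $\Lambda_N^\pm$ the projector $\Pi_{ij}$ commutes
with $f(X)$ for every symmetric polynomial $f$, and with $V(v)$ whenever $v(0)=0$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the algebra of operators on $\Lambda_N^\pm$ commuting with
$\Pi_{ij}$. It contains all operators which are diagonal in the basis $P_\lambda$.
On symmetric elements $\sum(z_r\nabla_r)^2=\mathcal L$, so $\mathcal A$ contains
$$
V_1=Ny-\sum_r z_r\partial_r,\qquad
K=\sum_r(z_rX_r)^2=Ny^2-2y\sum_rz_r\partial_r+\mathcal L .
$$

A direct calculation gives
$[\mathcal L,E^*]=(1+\theta(N-1))E^*-2\sum\partial_r$. Combining this with (a)
and (b) we find that $S_1=yE^*-\sum\partial_r$ acts by
$$
S_1P_\lambda=\sum_r\bigl(y-\lambda_r-\theta(N-r)\bigr)\psi_r^-(\lambda)
P_{\lambda-\varepsilon_r}.
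$$
The condition $\lambda_i\ge j$ is affected only when $r=i$ and $\lambda_i=j$, and
then the coefficient vanishes. Hence $S_1\in\mathcal A$.

By (\ref{leib}) we have $[z_r,S_k]=kX_r^{k-1}$ on the whole of $\mathcal P$.
Therefore
\begin{equation}\label{two}
[V_2,S_k]=kS_{k+1},\qquad
[K,S_k]=k\sum_r\bigl(z_rX_r^{k+1}+X_r^kz_rX_r\bigr).
\end{equation}
Applying (\ref{leib}) once more we see that for symmetric $h$
$$
X_r^kz_rX_rh=z_rX_r^{k+1}h-kX_r^kh
-\theta\sum_{s\ne r}\frac{X_r^k-X_s^k}{X_r-X_s}X_sh .
$$
So on $\Lambda_N^\pm$ the commutator $[K,S_k]$ equals $2kV_{k+1}$ plus a polynomial
in $S_1,\dots,S_k$. For $k=1$ this gives $V_2\in\mathcal A$. The first relation in
(\ref{two}) now shows that all $S_k\in\mathcal A$, and then the second one shows
that all $V_{k+1}\in\mathcal A$.
\end{proof}

Note that $y=c(i,j)+1+\theta(N-1)$, so the same operators $X_r$ serve all boxes of
a given content. In the notation of Theorem \ref{main} we put from now on
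\begin{equation}\label{y}
y=a+1+\theta(N-1)=M-b .
\end{equation}
The following lemma says that the vector $1$ behaves like $\prod x_r^a$, and the
functional $\ell$ like integration against $\prod(-x_r)^b$.

\begin{lemma}\label{ends}
Let $v(0)=0$ and $\tilde v(x)=v(x)/x$. For any symmetric polynomial $f$ and any
$h\in\Lambda_N^\pm$ we have
\begin{equation}\label{vec}
V(v)f(X)\,1=g(X)\,1,\qquad
g=\sum_r\nabla_r\bigl(v(x_r)f\bigr)+a\sum_r\tilde v(x_r)f,
\end{equation}
\begin{equation}\label{covec}
\ell\bigl(V(v)h\bigr)=-b\,\ell\Bigl(\sum_r\tilde v(X_r)h\Bigr),
\end{equation}
where in (\ref{vec}) the Dunkl operators act on the variables $x$.
\end{lemma}

\begin{proof}
We have $z_rX_r1=y$, and hence $X_rz_r1=y-1-\theta(N-1)=a$. Formula (\ref{vec})
follows by applying (\ref{leib}) to the polynomial $v(x_r)f$.

By (c) the functional $\ell(h)$ is a constant multiple of
$\int h\,(z_1\cdots z_N)^{-M}\delta$, the integral being taken over the torus. This
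formula extends $\ell$ to $\mathcal P$. For $h_0\in\mathcal P$ integration by parts
and the substitution $z_r\leftrightarrow z_s$ give respectively
$$
\int(z_r\partial_rh_0)\,\delta=-\theta\sum_{s\ne r}\int\frac{z_r+z_s}{z_r-z_s}h_0\,\delta,
\qquad
\int\frac{z_r(h_0-\sigma_{rs}h_0)}{z_r-z_s}\,\delta=\int\frac{z_r+z_s}{z_r-z_s}h_0\,\delta .
$$
All these integrals converge absolutely because $\theta>0$. Thus
$\int(z_r\nabla_rh_0)\,\delta=0$.

Taking $h=(z_1\cdots z_N)^Mh_0$ we get $\ell(z_r\nabla_rh)=M\ell(h)$, that is,
$\ell(z_rX_rh)=-b\,\ell(h)$ for all $h\in\mathcal P$. This implies (\ref{covec}).
\end{proof}

\section{Loop equations}

Let $\Lambda_N$ be the algebra of symmetric polynomials in $x_1,\dots,x_N$. For a
polynomial $v$ with $v(0)=v(1)=0$ define an operator on $\Lambda_N$ by
\begin{equation}\label{Dv}
\mathcal D_vf=\frac1w\sum_r\frac{\partial}{\partial x_r}\bigl(v(x_r)fw\bigr)
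=\sum_r\nabla_r\bigl(v(x_r)f\bigr)
+\sum_r\Bigl(\frac a{x_r}+\frac b{x_r-1}\Bigr)v(x_r)f .
\end{equation}
Consider a family of linear functionals $\Phi_t$ on $\Lambda_N$, $t\in\Omega$, such
that each $\Phi_t(f)$ is smooth in $t$. We say that it satisfies the {\it loop
equations} if for all such $v$ and all $f$
\begin{equation}\label{loop}
\Phi_t(\mathcal D_vf)=\sum_{k=1}^nv(t_k)\frac{\partial}{\partial t_k}\Phi_t(f).
\end{equation}

\begin{proposition}\label{disc}
If all the boxes $(i_k,j_k)$ in (\ref{U}) have content $a$, then the functionals
$\Phi_t(f)=\ell(\mathcal Uf(X)\,1)$ satisfy the loop equations.
\end{proposition}

\begin{proof}
The dependence on $t$ is polynomial. By Proposition \ref{comm} and (\ref{shift}),
for symmetric $g$
\begin{equation}\label{move}
\mathcal U\,g(X_1,\dots,X_N)=g(X_1+1,\dots,X_N+1)\,\mathcal U .
\end{equation}

Now let us move $V(v)$ through $\mathcal U$ from right to left. It arrives at the
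$k$-th projector $\Pi$ as $V(v(\,\cdot+t_k))$. This operator differs from $v(t_k)E$
by an operator commuting with $\Pi$, so the commutator is $v(t_k)(\Pi E-E\Pi)$.
Replacing $\Pi$ by $\Pi E-E\Pi$ in (\ref{U}) is the same as differentiating in
$t_k$. Hence
$$
\mathcal U\,V(v)=V\bigl(v(\,\cdot+1)\bigr)\,\mathcal U
+\sum_kv(t_k)\frac{\partial\,\mathcal U}{\partial t_k}.
$$
Apply both sides to $f(X)1$ and then apply $\ell$. The left hand side is computed
by (\ref{vec}). Since $v(1)=0$, formulas (\ref{covec}) and (\ref{move}) show that
the first term on the right gives
$$
-b\,\Phi_t\Bigl(\sum_r\frac{v(x_r)}{x_r-1}f\Bigr).
$$
Comparing with (\ref{Dv}) we obtain (\ref{loop}).
\end{proof}

Assume now that $a,b>-1$. For a sequence of integers
$\nu=(0\le\nu_1\le\dots\le\nu_n\le N)$ let $C_\nu(t)$ be the set of those
$0<x_1<\dots<x_N<1$ which have exactly $\nu_k$ coordinates not exceeding $t_k$,
for each $k$. Put
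$$
I_{\nu,t}(f)=\int_{C_\nu(t)}fw\,dx .
$$
The reduction in the next proof is integration by parts in the style of Aomoto
\cite{A}.

\begin{proposition}\label{all}
Every solution of the loop equations has the form
$\Phi_t=\sum_\nu\chi_\nu I_{\nu,t}$ with constants $\chi_\nu$ not depending on $t$.
\end{proposition}

\begin{proof}
Let us check first that $I_{\nu,t}$ are solutions. For $v(0)=v(1)=0$ and small $s$
the map $\varphi(x)=x+sv(x)$ is a diffeomorphism of $[0,1]$, taking $C_\nu(t)$ to
$C_\nu(\varphi(t))$. The ratio $w(\varphi(x))/w(x)$ is smooth in $s$ and $x$ on the
closed cube. Changing the variables and differentiating at $s=0$ we get
(\ref{loop}). The same substitution with $n$ parameters and
$v_k(t_l)=\delta_{kl}$ shows that $I_{\nu,t}(f)$ is smooth in $t$.

Fix $t$ and put $v_0=x(x-1)\prod_k(x-t_k)$. Let $W\subset\Lambda_N$ be the span of
the polynomials $\mathcal D_vf$ with $v$ divisible by $v_0$. Every solution
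vanishes on $W$ at the point $t$. We claim that $\Lambda_N/W$ is spanned by the
monomial symmetric polynomials $m_\mu$ with $\mu_1\le n$.

Indeed, let $\mu_1=d>n$. Put $v=v_0x^{d-n-1}$, and let $g_r$ be the polynomial
$m_{(\mu_2,\dots,\mu_N)}$ in all the variables except $x_r$. We can write
$g_r=\sum_mx_r^mf_m$ with $f_m\in\Lambda_N$ not depending on $r$. Therefore
$$
\frac1w\sum_r\frac{\partial}{\partial x_r}\bigl(v(x_r)g_rw\bigr)\in W .
$$
The top homogeneous part of this polynomial is
$$
(d+1+a+b)\sum_rx_r^dg_r
+2\theta\sum_{r<s}\frac{x_r^{d+1}g_r-x_s^{d+1}g_s}{x_r-x_s}.
$$
Now $g_r$ has degree at most $d$ in $x_s$, and for $0\le e\le d$
$$
\frac{x_r^{d+1}x_s^e-x_s^{d+1}x_r^e}{x_r-x_s}
=x_r^dx_s^e+x_r^{d-1}x_s^{e+1}+\dots+x_r^ex_s^d .
$$
So the top part is a positive multiple of $m_\mu$ plus terms which are lower in the
dominance order. The claim follows by induction on the degree and on this order.

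Thus $\dim\Lambda_N/W\le\binom{N+n}{n}$, which is the number of sequences $\nu$.
The functionals $I_{\nu,t}$ are linearly independent, since the sets $C_\nu(t)$ are
disjoint and symmetric polynomials are dense in the continuous functions on the
closed ordered simplex. So they form a basis of the dual of $\Lambda_N/W$.

It follows that $\Phi_t=\sum\chi_\nu(t)I_{\nu,t}$, and the coefficients are smooth
by Cramer's rule. Substituting this into (\ref{loop}) we get
$\sum_kv(t_k)\,\partial\chi_\nu/\partial t_k=0$ for all $\nu$ and $v$. The values
$v(t_k)$ are arbitrary, so the $\chi_\nu$ are constant.
\end{proof}

\section{Jack tableaux and the Jacobi ensemble}

Denote by $\pi_\nu(t)$ the probability of $C_\nu(t)$ in $\mathrm J_N(\theta;a,b)$.
By (\ref{prob}) and Propositions \ref{disc} and \ref{all} with $f=1$,
\begin{equation}\label{comb}
\mathbf p^\epsilon(t)=\sum_\nu\chi^\epsilon_\nu\,\pi_\nu(t)
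\end{equation}
for some constants $\chi_\nu^\epsilon$. To find them we look at the orders of
vanishing at the two ends of the interval. Put
$$
e_a(m)=m\bigl(a+1+\theta(m-1)\bigr),\qquad m=0,1,\dots,N .
$$
This sequence is strictly increasing, since $e_a(m)-e_a(m-1)=a+1+2\theta(m-1)$.

\begin{lemma}\label{order}
The functions $\pi_\nu$ are linearly independent. Let $F=\sum\chi_\nu\pi_\nu$, and
fix $k$ and $1\le i\le N$.

{\rm (1)} If $|F|\le C\,t_k^{\,e_a(i)}$ on $\Omega$, then $\chi_\nu=0$ whenever
$\nu_k<i$.

{\rm (2)} If $|F|\le C\,(1-t_k)^{e_b(N-i+1)}$ on $\Omega$, then $\chi_\nu=0$ whenever
$\nu_k\ge i$.
\end{lemma}

\begin{proof}
Put $t_{n+1}=1$ and $u_l=t_l/t_{l+1}$. We claim that in the region where all
$u_l\le1/2$
\begin{equation}\label{asym}
\pi_\nu(t)\asymp\prod_{l=1}^nu_l^{\,e_a(\nu_l)},
\end{equation}
meaning that the ratio of the two sides lies between two positive constants.

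For the upper bound we use
$\prod_{r<s}(x_s-x_r)^{2\theta}\le\prod_rx_r^{2\theta(r-1)}$. A coordinate $x_r$
lying between $t_{l-1}$ and $t_l$ can then be integrated over $(0,t_l)$, which
gives at most a constant times $t_l^{\,a+1+2\theta(r-1)}$. The product of these
powers is the right hand side of (\ref{asym}). For the lower bound we restrict each
such coordinate to $t_lJ_r$, where $J_1<\dots<J_N$ are fixed disjoint closed
subintervals of $(3/5,4/5)$.

Now take $u_k=s$ and $u_l=s^{\omega_l}$ for $l\ne k$, where $s\to0$. Choose
$\omega_l>0$ so that the numbers
$$
\gamma_\nu=e_a(\nu_k)+\sum_{l\ne k}\omega_l\,e_a(\nu_l)
$$
are pairwise distinct, and so small that $\gamma_\nu<e_a(i)$ whenever $\nu_k<i$. If
not all $\chi_\nu$ vanish, then $|F|\asymp s^{\gamma}$ for small $s$, where $\gamma$
is the least $\gamma_\nu$ with $\chi_\nu\ne0$. This proves the linear independence
and, since $t_k\le s$, also part (1). Part (2) follows from part (1) by the
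substitution $x\to1-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a box $(i,j)$ of content $a$ we have $b=M-j-\theta(N-i)$, and therefore
$$
e_a(i)=ij,\qquad e_b(N-i+1)=(N-i+1)(M-j+1).
$$
These are the numbers of boxes of $R$ lying weakly above and to the left of
$(i,j)$, and weakly below and to the right of it.

If $T(i,j)\le t$, then at least $ij$ of the uniform points do not exceed $t$. This
has probability at most $\binom{NM}{ij}t^{ij}$. In the same way
$\Prob(T(i,j)>t)\le C(1-t)^{(N-i+1)(M-j+1)}$.

Apply Lemma \ref{order} to (\ref{comb}). We see that $\chi^\epsilon_\nu=0$ unless
$\epsilon_k=1$ holds exactly for those $k$ for which $\nu_k\ge i_k$. So for every
$\nu$ only one $\epsilon$ can contribute. Since
$\sum_\epsilon\mathbf p^\epsilon=1=\sum_\nu\pi_\nu$ and the $\pi_\nu$ are linearly
independent, the corresponding coefficient equals $1$. In particular,
$$
\Prob\bigl(T(i_k,j_k)\le t_k\ \text{for all }k\bigr)
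=\Prob\bigl(x_{i_k}\le t_k\ \text{for all }k\bigr),\qquad t\in\Omega .
$$
The order in which the boxes were listed was arbitrary, so this holds for all
pairwise distinct $t_k\in(0,1)$. By continuity the two distribution functions
coincide.
\end{proof}

\section{Tridiagonal model and Jack--Plancherel measure}

For a Young diagram $\lambda$ put
$$
(z)_\lambda=\prod_{(i,j)\in\lambda}\bigl(z+c(i,j)\bigr),
$$
$$
h(\lambda)=\prod_{(i,j)\in\lambda}
\bigl(\lambda_i-j+\theta(\lambda'_j-i)+1\bigr)
\bigl(\lambda_i-j+\theta(\lambda'_j-i)+\theta\bigr).
$$
The {\it $z$-measure} on the diagrams with $m$ boxes is
\begin{equation}\label{z}
\frac{m!\,(z)_\lambda(z')_\lambda}{\tau(\tau+1)\cdots(\tau+m-1)\,h(\lambda)},
\qquad \tau=\frac{zz'}{\theta}.
\end{equation}
These measures are {\it coherent} \cite{K,BO1}: if we take a Jack tableau whose
shape has law (\ref{z}) and erase the entry $m$, then we get a Jack tableau whose
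shape has law (\ref{z}) with $m-1$ boxes.

For $z=N\theta$, $z'=-M$ and $m=NM$ the measure is concentrated on $R$. Hence for
these $z,z'$ formula (\ref{z}) is the law of the shape formed by the first $m$
entries of the Jack tableau of $R$. Letting $M\to\infty$ and then $N\to\infty$ we
obtain the coherent families
\begin{equation}\label{SW}
\frac{m!\,(N\theta)_\lambda}{N^m\,h(\lambda)},\qquad
\frac{m!\,\theta^m}{h(\lambda)},
\end{equation}
called the {\it Jack--Schur--Weyl} and the {\it Jack--Plancherel} measures.

Each family defines a growing random diagram. Let its boxes be added at the points
of an independent Poisson process of rate one. Denote the diagram at time $t$ by
$\lambda^N(t)$ and $\lambda(t)$ respectively, and the time at which the box $(i,j)$
appears by $T_N(i,j)$ and $T_\infty(i,j)$. At a fixed time $\lambda^N(t)$ is the
discrete $\beta$-ensemble with the Poisson (Charlier) weight.

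On the continuous side, let $\mathsf B$ be the $N\times N$ lower bidiagonal matrix
with independent positive entries, such that $\mathsf B_{rr}^2$ and
$\mathsf B_{r+1,r}^2$ are standard gamma variables with parameters
$a+1+\theta(N-r)$ and $\theta(N-r)$. By Dumitriu and Edelman \cite{DE} the
eigenvalues $x_1<\dots<x_N$ of the tridiagonal matrix $\mathsf B\mathsf B^{T}$ form
the {\it Laguerre ensemble}, with density proportional to
$$
\prod_rx_r^ae^{-x_r}\prod_{r<s}|x_r-x_s|^{2\theta}.
$$
Ram\'irez and Rider \cite{RR} proved that for $a>-1$ and $N\to\infty$ the variables
$Nx_1,Nx_2,\dots$ converge in the sense of finite-dimensional distributions. We
denote the limit by $\xi_1(\theta,a)<\xi_2(\theta,a)<\dots$. Up to normalisation
this is the spectrum of the stochastic Bessel operator.

\begin{thm}\label{planch}
Let $\theta>0$ and let $(i_k,j_k)$, $k=1,\dots,n$, be boxes of content $a$.

{\rm (1)} If $a>-1$ and all $i_k\le N$, then
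$\bigl(T_N(i_k,j_k)\bigr)_k\law(Nx_{i_k})_k$, where $x$ is the spectrum of
$\mathsf B\mathsf B^T$.

{\rm (2)} If $a>-1$, then
$\bigl(T_\infty(i_k,j_k)\bigr)_k\law\bigl(\xi_{i_k}(\theta,a)\bigr)_k$.

{\rm (3)} If $a<\theta$, then
$\bigl(T_\infty(i_k,j_k)\bigr)_k\law\bigl(\xi_{j_k}(1/\theta,-a/\theta)\bigr)_k$.
\end{thm}

\begin{proof}
Let $M\to\infty$ in Theorem \ref{main}. Then $b/M\to1$, and by dominated
convergence the Jacobi ensemble multiplied by $M$ tends to the Laguerre ensemble.

On the other side, for every $m$ the positions of the first $m$ entries of the
tableau converge in law by (\ref{z}), and the points $NM\,U_1,\dots,NM\,U_m$
converge to the first $m$ Poisson points. The number of points $NM\,U_k$ in a fixed
bounded interval is tight. So the joint distribution function of the variables
$NM\,T(i_k,j_k)$ tends to that of the $T_N(i_k,j_k)$, which proves (1).

The same argument with $N\to\infty$ gives (2). Transposition takes the
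Jack--Plancherel growth with parameter $\theta$ to that with parameter $1/\theta$,
and a box of content $a$ to a box of content $-a/\theta$. Thus (3) follows from (2).
\end{proof}

Every box satisfies at least one of the conditions $a>-1$ and $a<\theta$, so the
law of every row and every column of the Poissonised Jack--Plancherel measure is
now expressed through the hard edge. For example, if $j>\theta(i-1)$, then
$$
\Prob\bigl(\lambda_i(t)\ge j\bigr)
=\Prob\bigl(\xi_i(\theta,\,j-1-\theta(i-1))\le t\bigr).
$$
Similarly, for $i\le N$ the event $\lambda^N_i(t)\ge j$ has the same probability as
the event that $\mathsf B\mathsf B^T$ has at least $i$ eigenvalues below $t/N$.

Comparing (2) and (3) we get a relation between $\beta$ and $4/\beta$ which does
not require $\beta$ to be rational.

\begin{corollary}\label{irr}
Let $\theta>0$ and let $i,j$ be natural numbers such that $a=j-1-\theta(i-1)$ lies
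in $(-1,\theta)$. Then
$$
\xi_i(\theta,a)\law\xi_j(1/\theta,-a/\theta).
$$
\end{corollary}

Note that for any $\theta$ and $i$ there is at least one such $j$.

\section{Decimation for rational $\beta$}

Let $p,q$ be natural numbers. For real $u_0<\dots<u_m$ define
$$
F_{p,q}(u)=\int\prod_{r<s}(x_s-x_r)^{2p/q},
$$
where $x_1<\dots<x_{qm+1}$, the coordinates $x_{qk+1}=u_k$ are fixed, and the
integration is over the remaining ones. So there are $q-1$ integration variables
between any two neighbouring points $u_k$.

\begin{proposition}\label{DA}
The ratio $F_{p,q}(u)/F_{q,p}(u)$ does not depend on $u$.
\end{proposition}

\begin{proof}
Take $\theta=p/q$, $N=qm+1$ and $M=pm+1$. The boxes $(qk+1,pk+1)$, $k=0,\dots,m$,
have $a=b=0$. By Theorem \ref{main} the joint density of the corresponding entries
of $T$ is proportional to $F_{p,q}$. The same theorem applied to the transposed
tableau shows that it is proportional to $F_{q,p}$.

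Both functions are continuous, so the claim holds when all $u_k\in(0,1)$. Both are
also homogeneous and translation invariant, which gives the general case.
\end{proof}

For $p=1$ the function $F_{q,p}$ is just a product, and we recover a case of
Forrester's generalisation \cite{F1} of the Dixon--Anderson integral. To introduce
the parameters $A$ and $B$ we let several of the points $u_k$ collide, and then
interpolate in their number, much as Selberg did in the evaluation of his integral.

\begin{proof}[Proof of Theorem \ref{dec}]
For $0<u_1<\dots<u_n<1$ let $G_{p,q}(u;A,B)$ be the integral of the weight
(\ref{w}) with
$$
N=q(n+1)-1,\qquad\theta=p/q,\qquad a=pA-2,\qquad b=pB-2
$$
over the ordered configurations with $x_{qk}=u_k$, $k=1,\dots,n$. We have to show
that $G_{p,q}/G_{q,p}$ does not depend on $u$.

Take integers $\kappa,\kappa'\ge0$ and evaluate $F_{p,q}$ at the points
$$
0,\ s,\ \dots,\ \kappa s,\quad u_1,\ \dots,\ u_n,\quad
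1-\kappa's,\ \dots,\ 1-s,\ 1 .
$$
As $s\to0$, a group of $q\kappa+1$ coordinates shrinks to $0$. In the limit it acts
on each of the other coordinates by the factor $x^{2\theta(q\kappa+1)}$, and
$$
2\theta(q\kappa+1)=pA_\kappa-2,\qquad A_\kappa=2\kappa+\frac2p+\frac2q .
$$
The same happens at the point $1$. Rescaling the variables inside the two groups
and using dominated convergence we get
$$
F_{p,q}=s^\gamma\bigl(C\,G_{p,q}(u;A_\kappa,A_{\kappa'})+o(1)\bigr),
$$
where $\gamma$ and $C>0$ do not depend on $u$.

Since $A_\kappa$ is symmetric in $p$ and $q$, Proposition \ref{DA} shows that for
any two configurations $u$ and $u'$ the function
$$
H(A,B)=G_{p,q}(u;A,B)\,G_{q,p}(u';A,B)-G_{p,q}(u';A,B)\,G_{q,p}(u;A,B)
$$
vanishes at all the points $(A_\kappa,A_{\kappa'})$. This function is holomorphic
for $\operatorname{Re}A,\operatorname{Re}B>1/\min(p,q)$. It is bounded for
$\operatorname{Re}A,\operatorname{Re}B\ge A_0$, because there the exponents $a,b$
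have positive real parts.

By the Blaschke condition, a bounded holomorphic function in a right half-plane
which vanishes on an infinite real arithmetic progression is zero. Applying this
first in $A$ and then in $B$ we conclude that $H=0$.
\end{proof}

For a weight $\rho$ on the line let $\mathrm E_N(\beta;\rho)$ denote the ordered
ensemble with density proportional to $\prod\rho(x_r)\prod_{r<s}|x_r-x_s|^\beta$.

\begin{corollary}\label{gauss}
Let $\rho_p(x)=e^{-px^2}$ on $\mathbb R$, or $\rho_p(x)=x^{pA-2}e^{-px}$ on
$(0,\infty)$ with $A>1/\min(p,q)$. If $x$ and $y$ are the ensembles
$$
\mathrm E_{q(n+1)-1}(2p/q;\rho_p),\qquad \mathrm E_{p(n+1)-1}(2q/p;\rho_q),
$$
then $(x_q,\dots,x_{nq})\law(y_p,\dots,y_{np})$.
\end{corollary}

\begin{proof}
In Theorem \ref{dec} make the substitution $x\to\frac12+\frac{x}{2\sqrt A}$ and let
$A=B\to\infty$, or make the substitution $x\to x/B$ and let $B\to\infty$. The same
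substitution is used in both ensembles, and the densities converge by dominated
convergence.
\end{proof}

For instance, the median of five points with $\beta=4/3$ and weight $e^{-2x^2}$ has
the same law as the median of three points with $\beta=3$ and weight $e^{-3x^2}$.

Finally, let $\Lambda_1^{(\beta)}<\Lambda_2^{(\beta)}<\dots$ be the eigenvalues of
the {\it stochastic Airy operator}
$$
-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}\,W'(x)
$$
on the half-line with the Dirichlet condition, where $W'$ is white noise.

\begin{corollary}\label{airy}
For all natural $p$ and $q$
$$
\Bigl(q^{-2/3}\Lambda^{(2p/q)}_{qk}\Bigr)_{k\ge1}\law
\Bigl(p^{-2/3}\Lambda^{(2q/p)}_{pk}\Bigr)_{k\ge1}.
$$
\end{corollary}

\begin{proof}
By Ram\'irez, Rider and Vir\'ag \cite{RRV}, if $\zeta_1>\zeta_2>\dots$ are the
points of $\mathrm E_N(\beta;e^{-\beta x^2/4})$, then the variables
$N^{1/6}(2\sqrt N-\zeta_k)$ converge to $\Lambda^{(\beta)}_k$ in the sense of
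finite-dimensional distributions.

For the first Gaussian ensemble of Corollary \ref{gauss} we have
$\zeta_{qk}=\sqrt{2q}\,x_{q(n+1-k)}$. So as $n\to\infty$ the variables
$$
\sqrt2\,n^{1/6}\bigl(\sqrt{2n}-x_{q(n+1-k)}\bigr),\qquad k=1,2,\dots,
$$
converge to $q^{-2/3}\Lambda_{qk}^{(2p/q)}$. The same is true for the second
ensemble with $p$ and $q$ interchanged, and the claim follows.
\end{proof}

\section{Some open questions}

Boxes of different content correspond to Jacobi ensembles with different exponents.
To describe the whole diagram at a fixed time one would need to couple these
ensembles. Along the boundary of a Young diagram the content changes by $1$ or by
$\theta$, and we do not know a positive coupling which realises both steps for all
$\theta$.

Theorem \ref{main} and its transpose cover the boxes of a finite rectangle with
$a,b>-1$ or with $a,b<\theta$. The results of section 3 and Proposition \ref{disc}
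hold for the remaining boxes as well. It would be interesting to find the
continuous ensembles which correspond to them.

Forrester \cite{F1} also proved a decimation relation on the circle. We expect that
it extends in the same way, relating every $q$-th point of the circular ensemble of
$qn$ points at $\beta=2p/q$ to every $p$-th point of the ensemble of $pn$ points at
$\beta=2q/p$, but we have not proved this.

\end{document}
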